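\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\RR}{\mathbb{R}}

\begin{document}

\title[Finite type and parity of cycles]
{Cluster algebras of finite type and the parity of chordless cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Barot, Geiss and Zelevinsky, a skew-symmetrizable matrix
defines a cluster algebra of finite type exactly when its chordless cycles
are cyclically oriented and it has a positive quasi-Cartan companion.
The substance of the theorem is that this condition survives mutation.
We give a short proof by counting acute angles modulo~$2$.
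It needs no Dynkin diagrams and no forbidden subgraphs, and it treats all
edge weights at once.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the problem of recognizing cluster algebras of finite
type. The classification by S.~Fomin and A.~Zelevinsky~\cite{FZ} describes
them by conditions on a whole mutation class of matrices.
M.~Barot, C.~Geiss and A.~Zelevinsky~\cite{BGZ} found an equivalent
condition that can be tested on any single member of the class.
Our aim is a simpler proof of their theorem. Only matrices and graphs will
be involved.

We first fix the terminology. An integer $n\times n$ matrix is
\emph{symmetrizable} (resp.\ \emph{skew-symmetrizable}) if it becomes
symmetric (resp.\ skew-symmetric) after left multiplication by some
$D=\operatorname{diag}(d_1,\dots,d_n)$ with all $d_p>0$.
A symmetrizable matrix~$A$ is \emph{positive} if $DA$ is positive definite.
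This amounts to the positivity of the principal minors of~$A$, so the choice
of~$D$ is immaterial. A \emph{quasi-Cartan companion} of a
skew-symmetrizable matrix~$B$ is a symmetrizable matrix~$A$ with $A_{pp}=2$
and $|A_{pq}|=|B_{pq}|$ for $p\ne q$.

The \emph{mutation} of~$B$ at an index~$k$ is the skew-symmetrizable matrix
$B'=\mu_k(B)$ with
\begin{equation}
\label{eq:mutation}
B'_{pq}=
\begin{cases}
-B_{pq} & \text{if $k\in\{p,q\}$;}\\
B_{pq}+\sgn(B_{pk})\max(B_{pk}B_{kq},0) & \text{otherwise.}
\end{cases}
\end{equation}
Each $\mu_k$ is an involution, and the matrices reached from~$B$ by sequences
of mutations form its \emph{mutation class}. We quote the classification
of~\cite{FZ} in the form given in \cite[Theorem~1.1]{BGZ}.

\begin{theorem}[Fomin--Zelevinsky]
\label{thm:FZ}
The following properties of a mutation class~$\mathcal S$ are equivalent.
\begin{itemize}
\item[\rm (1)] $\mathcal S$ defines a cluster algebra of finite type.
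\item[\rm (2)] For some $B^0\in\mathcal S$, the quasi-Cartan companion $A^0$
with off-diagonal entries $A^0_{pq}=-|B^0_{pq}|$ is positive.
\item[\rm (3)] $|B_{pq}B_{qp}|\le 3$ whenever $B\in\mathcal S$ and $p\ne q$.
\end{itemize}
\end{theorem}

Let $\Gamma(B)$ be the graph on $\{1,\dots,n\}$ that has an arrow $p\to q$
whenever $B_{pq}>0$. Edges, paths and cycles are understood without regard to
direction unless we say otherwise. A cycle is \emph{chordless} if it is an
induced subgraph; in particular, all triangles are chordless.
Here is the result to be proved \cite[Theorem~1.2]{BGZ}.

\begin{theorem}[Barot--Geiss--Zelevinsky]
\label{thm:main}
Let $B$ be a skew-symmetrizable matrix. Its mutation class has properties
{\rm (1)--(3)} if and only if
\begin{itemize}
\item[\rm (4)] $B$ has a positive quasi-Cartan companion, and all chordless
cycles of $\Gamma(B)$ are cyclically oriented.
\end{itemize}
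\end{theorem}

As in~\cite{BGZ}, we prove $(2)\Rightarrow(4)\Rightarrow(3)$ by showing that
(4) is invariant under mutation. Theorem~\ref{thm:FZ}, on which the statement
rests, is the only result we quote, and it plays no part in these two
implications.

The difficulty is to show that the chordless cycles are still cyclically
oriented after a mutation. In~\cite{BGZ}, this is done by listing the
positive weighted trees (via the Cartan--Killing classification) and the
positive weighted cycles, proving a chain contraction lemma, excluding a
family of wheels by auxiliary mutations, and then examining eight cases.
The later papers known to us, such as \cite{BM,P,S2}, refer to~\cite{BGZ} for
the proof.

We replace all these steps by one count. A positive companion is, after
rescaling, the Gram matrix of a basis, and every chordless cycle has an odd
number of edges whose two vectors form an acute angle. Suppose that mutation
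at~$k$ creates a non-oriented chordless cycle, and cut this cycle at the
neighbors of~$k$. Each piece avoiding~$k$ turns out to be directed from an
in-neighbor of~$k$ to an out-neighbor (in the original graph), and to have an
odd number of acute edges. If the cycle contains~$k$, it is therefore
oriented after all. If not, it consists of an even number of odd pieces,
which is impossible.

The parity statement is proved in Section~\ref{sec:parity}.
In Section~\ref{sec:mutations}, we follow the acute edges through one
mutation. Section~\ref{sec:proof} contains the count and the proof of
Theorem~\ref{thm:main}.

\begin{remark}
The tools are known, although we prove what we use. The rescaling in
Section~\ref{sec:parity} comes from \cite[Section~8]{FZ}.
Lemma~\ref{lem:odd} is the sign condition of \cite[Proposition~1.4]{BGZ},
obtained there from the list of positive cycles; we use instead the classical
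argument that a Dynkin diagram has no cycles. The change of basis in
Section~\ref{sec:mutations} is that of \cite[Proposition~3.2]{BGZ}.
Its description by reflections and the term ``companion basis'' (for bases of
a root lattice) are due to M.~J.~Parsons~\cite{P}; see also
\cite[Section~6]{BM}. Adding up the parities of several chordless cycles is
standard in the theory of signed graphs (see~\cite{CGK}), and it settles one
subcase of \cite[Lemma~3.6]{BGZ}. Closest in spirit is the work of
A.~Seven \cite{S2}, \cite[Lemma~3.3]{S3}, who tracks such parities, case by
case, in affine and in acyclic mutation classes. Our contribution is the
argument of Section~\ref{sec:proof}, which shows that parity alone suffices
once the signs are normalized as in Proposition~\ref{pr:reflection}.
\end{remark}

\section{Properties of companion bases}
\label{sec:parity}

Let $B$ be skew-symmetrizable, with $DB$ skew-symmetric, and put
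$b_{pq}=\sqrt{d_p/d_q}\,B_{pq}$. Then
\begin{equation}
\label{eq:rescaled}
b_{qp}=-b_{pq},\qquad b_{pq}^2=|B_{pq}B_{qp}|.
\end{equation}
In particular, $|b_{pq}|\ge1$ for every edge $\{p,q\}$ of $\Gamma(B)$.

\begin{definition}
A \emph{companion basis} for~$B$ is a basis $v_1,\dots,v_n$ of the Euclidean
space~$\RR^n$ such that $(v_p,v_p)=2$ and $|(v_p,v_q)|=|b_{pq}|$ for
$p\ne q$. Given such a basis, we call an edge $\{p,q\}$ of $\Gamma(B)$
\emph{acute} if $(v_p,v_q)>0$, and \emph{obtuse} if $(v_p,v_q)<0$.
A path or cycle is \emph{odd} or \emph{even} according to the number of its
acute edges.
\end{definition}

\begin{lemma}
\label{lem:gram}
A matrix $A$ is a positive quasi-Cartan companion of~$B$ if and only if
$G=D^{1/2}AD^{-1/2}$ is the Gram matrix of a companion basis for~$B$.
\end{lemma}

\begin{proof}
In a quasi-Cartan companion, $A_{pq}$ and $A_{qp}$ have the same sign and
$d_p|A_{pq}|=d_q|A_{qp}|$, so $DA$ is symmetric. Thus $A$ is a positive
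quasi-Cartan companion exactly when $A_{pp}=2$, $|A_{pq}|=|B_{pq}|$ for
$p\ne q$, and $DA=D^{1/2}GD^{1/2}$ is symmetric and positive definite.
These conditions say that $G_{pp}=2$, $|G_{pq}|=|b_{pq}|$ for $p\neq q$, and
$G$ is symmetric and positive definite.
\end{proof}

\begin{lemma}
\label{lem:odd}
For any companion basis, every chordless cycle of $\Gamma(B)$ is odd.
\end{lemma}

\begin{proof}
Suppose that $1,\dots,m$ are the consecutive vertices of an even chordless
cycle. Replacing one of $v_1,\dots,v_m$ by its negative switches two edges of
the cycle between acute and obtuse, so the cycle stays even. Doing this as
needed for $v_2,\dots,v_m$ in turn, we make $\{1,2\},\dots,\{m-1,m\}$ obtuse.
By parity, $\{m,1\}$ is then obtuse too. So $(v_p,v_q)\le-1$ on each of the
$m$ edges, and since there are no chords,
\[
\|v_1+\dots+v_m\|^2\le 2m-2m=0 .
\]
This contradicts linear independence.
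\end{proof}

\section{Mutations and companion bases}
\label{sec:mutations}

Fix an index~$k$, and write $B'=\mu_k(B)$, $\Gamma=\Gamma(B)$ and
$\Gamma'=\Gamma(B')$. Put
\[
I=\{i: i\to k \text{ in }\Gamma\},\qquad
J=\{j: k\to j \text{ in }\Gamma\},\qquad N=I\sqcup J .
\]
Thus $N$ is the set of neighbors of~$k$ in either graph. From now on, $i$
always denotes an element of~$I$, and $j$ an element of~$J$.
If $B'$ is rescaled by the same matrix~$D$, then \eqref{eq:mutation} says
that row and column~$k$ change sign, that
\begin{equation}
\label{eq:b'}
b'_{ij}=-b'_{ji}=b_{ij}+b_{ik}b_{kj}\qquad(i\in I,\ j\in J),
\end{equation}
and that all other entries are unchanged.

\begin{proposition}
\label{pr:reflection}
If $B$ satisfies {\rm (4)}, then $B$ and $B'$ have companion bases with the
following properties.
\begin{itemize}
\item[\rm (a)] Every edge of $\Gamma$ with both ends in~$N$ is an obtuse arrow
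from $J$ to~$I$.
\item[\rm (b)] Every edge of $\Gamma'$ with both ends in~$N$ is an acute arrow
from $I$ to~$J$.
\item[\rm (c)] The arrows with an end outside $N\cup\{k\}$ are the same in
$\Gamma$ and~$\Gamma'$, and the same ones among them are acute.
\end{itemize}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:gram}, $B$ has a companion basis $v_1,\dots,v_n$.
Changing the signs of some of its vectors, we may assume that
\[
(v_p,v_k)=b_{pk}\qquad\text{for all $p\ne k$.}
\]
The arrows $i\to k$ are then acute, and the arrows $k\to j$ are obtuse.
An edge of~$\Gamma$ with both ends in~$N$ forms a triangle with~$k$.
This triangle is cyclically oriented by~(4) and odd by Lemma~\ref{lem:odd},
which gives~(a). Hence $(v_i,v_j)=b_{ij}$ for all $i\in I$ and $j\in J$,
both sides being zero if $i$ and $j$ are not adjacent.

Now reflect the vectors indexed by~$I$ in the hyperplane $v_k^\perp$:
\[
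v'_i=v_i-(v_i,v_k)\,v_k=v_i-b_{ik}v_k\quad(i\in I),\qquad
v'_q=v_q\quad(q\notin I).
\]
The new vectors form a basis, since we have only added multiples of~$v_k$ to
other basis vectors. A reflection is an isometry, so
$(v'_p,v'_q)=(v_p,v_q)$ if $p$ and $q$ are both in~$I$ or both outside~$I$.
For $i\in I$ and $q\notin I$, we have
\[
(v'_i,v'_q)=(v_i,v_q)-b_{ik}(v_k,v_q)=
\begin{cases}
-b_{ik} & \text{if $q=k$;}\\
b_{iq}+b_{ik}b_{kq}=b'_{iq} & \text{if $q\in J$;}\\
(v_i,v_q) & \text{otherwise.}
\end{cases}
\]
Therefore $v'_1,\dots,v'_n$ is a companion basis for~$B'$, and (c) holds.

All edges of~$\Gamma'$ at~$k$ are obtuse, because $(v'_i,v'_k)=-b_{ik}<0$ and
$(v'_j,v'_k)=b_{jk}<0$. An edge of~$\Gamma'$ with both ends in~$N$ forms a
triangle with~$k$, so it is acute by Lemma~\ref{lem:odd}. There are no edges
within~$I$ or within~$J$ in~$\Gamma$, and the mutation creates none. So our
edge has the form $\{i,j\}$, with $b'_{ij}=(v'_i,v'_j)>0$. This proves~(b).
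\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

We state the invariance of~(4), which is \cite[Lemma~4.1]{BGZ}, and derive
the theorem from it before giving its new proof.

\begin{lemma}
\label{lem:invariance}
If $B$ satisfies {\rm (4)}, then so does $\mu_k(B)$ for every~$k$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume~(2). In the companion basis for~$B^0$ that Lemma~\ref{lem:gram}
attaches to~$A^0$, no edge is acute. By Lemma~\ref{lem:odd}, $\Gamma(B^0)$
has no chordless cycles. So $B^0$ satisfies~(4), and by
Lemma~\ref{lem:invariance} so does every matrix in its mutation class.

Conversely, let $B$ satisfy~(4). By Lemmas~\ref{lem:invariance}
and~\ref{lem:gram}, every matrix~$C$ in its mutation class has a companion
basis $v_1,\dots,v_n$. For $p\ne q$, formula \eqref{eq:rescaled} and the
strict Cauchy--Schwarz inequality give $|C_{pq}C_{qp}|=(v_p,v_q)^2<4$.
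The left side is an integer, so (3) holds.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:invariance}]
We use the notation of Section~\ref{sec:mutations} and the bases from
Proposition~\ref{pr:reflection}, with their properties (a)--(c).
By Lemma~\ref{lem:gram}, $B'$ has a positive quasi-Cartan companion.
Suppose that $\Gamma'$ has a chordless cycle~$Z$ that is not cyclically
oriented.

At least two vertices of~$Z$ lie in~$N$. Otherwise $Z$ would avoid~$k$, and
by~(c) it would be a non-oriented chordless cycle of~$\Gamma$.
The vertices in~$N$ thus cut~$Z$ into paths, which we call \emph{arcs}.
Each arc has two distinct ends in~$N$ and no interior vertex in~$N$.
We claim:
\begin{equation}
\label{eq:arcs}
\text{Every arc avoiding $k$ is an odd directed path from $I$ to $J$.}
\end{equation}

For an arc with one edge, this is~(b). Let $P$ be a longer arc avoiding~$k$.
Its interior vertices lie outside $N\cup\{k\}$. By~(c), $P$ is also a path
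in~$\Gamma$, with the same directions and parity, and its only possible chord
in~$\Gamma$ joins its two ends.

This chord must be present. If it were not, $P$ and~$k$ would form a
chordless cycle of~$\Gamma$, which is cyclically oriented by~(4). So $P$
would be directed from some $j\in J$ to some $i\in I$ with $b_{ij}=0$, and
\eqref{eq:b'} would give an arrow $i\to j$ in~$\Gamma'$. Being chordless, $Z$
would consist of $P$ and this arrow, and would be cyclically oriented.

By~(a), the chord is an obtuse arrow $j\to i$. Together with~$P$ it forms a
chordless cycle of~$\Gamma$, which is cyclically oriented by~(4) and odd by
Lemma~\ref{lem:odd}. Hence $P$ is directed from $i$ to~$j$ and is odd,
proving~\eqref{eq:arcs}.

If $Z$ contained~$k$, then by~\eqref{eq:arcs} it would consist of a directed
arc from some~$i$ to some~$j$ followed by the arrows $j\to k\to i$
of~$\Gamma'$, and would again be cyclically oriented. So \eqref{eq:arcs}
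applies to every arc. The ends of the arcs then alternate between $I$ and~$J$
around~$Z$, so the number of arcs is even. As each arc is odd, $Z$ is even.
This contradicts Lemma~\ref{lem:odd} for~$B'$.
\end{proof}

\end{document}
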